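\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Regular factorizations on noncommutative varieties]{Regular factorizations and joint invariant subspaces on noncommutative varieties}
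\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a proper WOT-closed two-sided ideal of the noncommutative analytic Toeplitz algebra, and let $T$ be a completely non-coisometric row contraction annihilated by $J$. We parametrize the joint invariant subspaces of $T$ by those regular factorizations of the constrained characteristic function whose left factor has a backward shift invariant de Branges--Rovnyak space. For $J=\{0\}$ this invariance is automatic, and one recovers a correspondence due to Popescu, who asked how far it extends to constrained row contractions.

We determine all homogeneous ideals for which regularity alone suffices. They are those whose subproduct projections satisfy $(I\otimes P_k)(P_k\otimes I)=P_{k+1}$ for all large $k$. Regularity does not suffice for commuting pairs, even with defect of rank one. We also construct a constrained triple which has no non-trivial joint invariant subspace, although its constrained characteristic function has a non-trivial regular factorization.
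\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy and Foia\c s showed that the invariant subspaces of a completely non-unitary contraction can be read off from the regular factorizations of its characteristic function \cite{SzF-book}. A related approach, through spaces of analytic functions, is due to de Branges \cite{dB}. Popescu \cite[Theorems 3.2 and 3.7]{Po-inv} carried this result over to completely non-coisometric (c.n.c.) row contractions $T=[T_1,\ldots,T_n]$. Here the joint invariant subspaces correspond to the regular factorizations of a multi-analytic operator $\Theta_T$ on the full Fock space, and non-trivial subspaces correspond to non-trivial factorizations.

When $T$ satisfies the relations in an ideal $J$, it has a constrained characteristic function $\Theta_{J,T}$, which is again a complete unitary invariant \cite{Po-var,Po-var2}. For commuting tuples this is a multiplier of the Drury--Arveson space (see also \cite{BES}). At the end of the introduction of \cite{Po-inv}, Popescu asked to what extent his results hold for constrained row contractions and their constrained characteristic functions. Our purpose is to answer this question for the main theorem of that paper.

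Several related results are known. Haria, Maji, and Sarkar \cite{HMS} factored the characteristic function, free or constrained, of a row contraction given in triangular form. For pure commuting tuples, and more generally pure hypercontractions, Bhattacharjee, Das, and Sarkar \cite{BDS} described the invariant subspaces by factorizations with a partially isometric left factor. Recently, Haria and Maurya extended Popescu's theorem to chains of subspaces in the free setting \cite{HM1}, and studied the regularity of the factorization attached to a triangular form \cite{HM2}. The point which these results leave open is whether a regular factorization of $\Theta_{J,T}$ produces an invariant subspace when $T$ is not pure. We shall see that this depends on $J$.

Section 2 contains the background material. In Section 3, we prove for every $J$ that the joint invariant subspaces of $T$ are in order-preserving bijection with the equivalence classes of {\it $J$-regular} factorizations $\Theta_{J,T}=\theta_2\theta_1$ (see Theorem \ref{main}). These are the regular factorizations for which the range of $(I-\theta_2\theta_2^*)^{1/2}$ is invariant under the backward shifts.

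In Section 4, we ask when this last requirement can be dropped, so that Popescu's correspondence holds with its original notion of regularity. We attach to $J$ a subspace $\cY_J$ of the Fock space and show that the requirement is redundant whenever $\dim\cY_J<\infty$ (see Theorem \ref{suff}). For homogeneous ideals the converse is true, and the condition becomes
$$
(I\otimes P_k)(P_k\otimes I)=P_{k+1}\quad\text{for all large } k,
$$
where $P_k$ is the projection onto the tensors of degree $k$ orthogonal to $J$ (see Theorem \ref{class}). For instance, a commutative homogeneous variety has this property precisely when it is a union of mutually orthogonal lines (see Corollary \ref{comm}).

In Section 5, we exhibit the failure for an explicit commuting pair with defect of rank one (see Theorem \ref{rankone}). We then show that, for three operators subject to the single relation $T_1T_2=T_2T_1$, a non-trivial regular factorization does not even imply the existence of a non-trivial joint invariant subspace (see Theorem \ref{transitive}).

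Two questions are not settled here. For non-homogeneous ideals, Theorem \ref{main} decides which factorizations give invariant subspaces, but we do not classify the ideals for which all regular factorizations do. We also do not know whether Theorem \ref{transitive} has an analogue in which all the operators commute. Such an example would be a commuting tuple on an infinite dimensional Hilbert space without non-trivial invariant subspaces.

\section{Preliminaries on constrained characteristic functions}

Let $H_n$ be a Hilbert space with orthonormal basis $e_1,\ldots,e_n$, where $n<\infty$. The full Fock space $F^2=F^2(H_n):=\bigoplus_{k\ge0}H_n^{\otimes k}$ has the orthonormal basis $e_\alpha$, indexed by the set $\FF_n^+$ of words in the letters $1,\ldots,n$. The left and right creation operators are $S_ix:=e_i\otimes x$ and $R_ix:=x\otimes e_i$. The unital WOT-closed algebra generated by $S_1,\ldots,S_n$ is denoted by $F_n^\infty$; it is the commutant of $R_1,\ldots,R_n$.

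For a tuple $X$ and a word $\alpha=i_1\cdots i_k$, set $X_\alpha:=X_{i_1}\cdots X_{i_k}$. For a polynomial $p=\sum c_\alpha e_\alpha$, set $p(X):=\sum c_\alpha X_\alpha$. An operator on a Fock space and its ampliations will be denoted by the same letter. We write $xy^*$ for the operator $h\mapsto\langle h,y\rangle x$, and $\Delta_A:=(I-A^*A)^{1/2}$ for a contraction $A$.

Throughout, $J\ne F_n^\infty$ is a WOT-closed two-sided ideal of $F_n^\infty$. Put
$$
\cM_J:=\overline{JF^2},\qquad \cN=\cN_J:=F^2\ominus\cM_J,\qquad \nu:=P_\cN1 .
$$
The space $\cN$ is invariant under all $S_i^*$ and $R_i^*$. The compressions $B_i:=P_\cN S_i|_\cN$ and $W_i:=P_\cN R_i|_\cN$ satisfy $B_iW_j=W_jB_i$ and
\begin{equation}\label{defect}
I-\sum_iB_iB_i^*=I-\sum_iW_iW_i^*=\nu\nu^* ,
\end{equation}
and $\nu$ is cyclic for $B_1,\ldots,B_n$.

A bounded operator $\theta:\cN\otimes\cE\to\cN\otimes\cE_*$ will be called {\it $J$-analytic} if $\theta B_i=B_i\theta$ for all $i$. For $J=\{0\}$ these are the multi-analytic operators. A multi-analytic operator $\Theta$ maps $\cM_J\otimes\cE$ into $\cM_J\otimes\cE_*$. Hence its compression $\theta$ is $J$-analytic, and
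\begin{equation}\label{compress}
P_\cN\Theta=\theta P_\cN,\qquad \Theta^*|_{\cN\otimes\cE_*}=\theta^* .
\end{equation}

Let $T=[T_1,\ldots,T_n]:\cH^{(n)}\to\cH$ be a row contraction. We identify $h=(h_i)\in\cH^{(n)}$ with $\sum e_i\otimes h_i\in H_n\otimes\cH$. Set $\Delta_*:=\Delta_{T^*}$, and let $\cD$ and $\cD_*$ be the closed ranges of $\Delta_T$ and $\Delta_*$. Define
$$
\Phi(X):=\sum_iT_iXT_i^*,\qquad Q:=\text{SOT-}\lim_{k\to\infty}\Phi^k(I).
$$
The Poisson kernel $K:\cH\to F^2\otimes\cD_*$, given by $Kx:=\sum_\alpha e_\alpha\otimes\Delta_*T_\alpha^*x$, satisfies $KT_i^*=S_i^*K$ and $K^*K=I-Q$. The row contraction $T$ is {\it pure} if $Q=0$, and it is c.n.c. if and only if $K$ is one-to-one.

A c.n.c. row contraction has a WOT-continuous functional calculus $f(T)=\text{SOT-}\lim_{r\to1}f(rT)$, $f\in F_n^\infty$ (see \cite{Po-funct}). Passing to the limit from polynomials, we see that every bounded operator $K':\cH\to F^2\otimes\cE$ with $K'T_i^*=S_i^*K'$ satisfies
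\begin{equation}\label{calculus}
K'f(T)^*=f^*K',\qquad f\in F_n^\infty .
\end{equation}
We call $T$ {\it $J$-constrained} if $f(T)=0$ for all $f\in J$. By \eqref{calculus}, this is equivalent to $K\cH\subset\cN\otimes\cD_*$.

The characteristic function $\Theta_T:F^2\otimes\cD\to F^2\otimes\cD_*$ is the multi-analytic operator with
$$
\Theta_T(1\otimes u)=-1\otimes Tu+\sum_iS_iK(\Delta_Tu)_i,\qquad u\in\cD .
$$
We shall use its geometric description from \cite{Po-iso,Po-char}. Let $V$ be the minimal isometric dilation of $T$, acting on $\cK\supset\cH$, and let $\cR:=\bigcap_k\bigoplus_{|\alpha|=k}V_\alpha\cK$. This subspace reduces $V$. The formulas
$$
\iota(e_\alpha\otimes\Delta_Th):=V_\alpha\sum_i(V_i-T_i)h_i,\qquad
\iota_*(e_\alpha\otimes\Delta_*x):=V_\alpha\Big(x-\sum_iV_iT_i^*x\Big)
$$
define isometries which intertwine $S_i$ with $V_i$, and
\begin{equation}\label{geometry}
\ran\iota=\cK\ominus\cH,\quad \ran\iota_*=\cK\ominus\cR,\quad \iota_*^*|_\cH=K,\quad \iota_*^*\iota=\Theta_T .
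\end{equation}

If $T$ is c.n.c. and $J$-constrained, its {\it constrained characteristic function} $\Theta_{J,T}:\cN\otimes\cD\to\cN\otimes\cD_*$ is the compression of $\Theta_T$. By \cite[Theorem 2.1]{Po-var2},
\begin{equation}\label{KK}
I-\Theta_{J,T}\Theta_{J,T}^*=KK^* .
\end{equation}
Since $\Delta_T$ is the identity on $\ker T$, we have $\ker T\subset\cD$ and
\begin{equation}\label{symbol}
\Theta_{J,T}(\nu\otimes u)=\sum_iB_iKu_i,\qquad u\in\ker T .
\end{equation}

A factorization $A=A_2A_1$ into Hilbert space contractions is {\it regular} if the vectors $\Delta_{A_2}A_1f\oplus\Delta_{A_1}f$ are dense in $\overline{\ran}\,\Delta_{A_2}\oplus\overline{\ran}\,\Delta_{A_1}$. This is the definition used in \cite{Po-inv}. By the duality theorem of Sz.-Nagy and Foia\c s \cite{SzF-reg}, $A=A_2A_1$ is regular if and only if $A^*=A_1^*A_2^*$ is regular.

Our examples will be built by means of the following observation.

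\begin{lemma}\label{graph}
Let $A_1,\ldots,A_n$ act on a Hilbert space $\cG$, with $\sum A_iA_i^*=I$. Let $\cH\subset(\cN\otimes\cE)\oplus\cG$ be a closed subspace invariant under all $B_i^*\oplus A_i^*$, and denote the restrictions by $T_i^*$. Suppose that the first coordinate map $\pi:\cH\to\cN\otimes\cE$ is one-to-one. Then $T$ is a $J$-constrained c.n.c. row contraction, and $\pi=(I\otimes\tau)K$ for an isometry $\tau:\cD_*\to\cE$.
\end{lemma}

\begin{proof}
Let $(\pi x)(0)\in\cE$ be the constant coefficient of $\pi x$. Then $\|x\|^2-\sum\|T_i^*x\|^2=\|(\pi x)(0)\|^2$. So $T$ is a row contraction, and $\tau\Delta_*x:=(\pi x)(0)$ defines an isometry. The coefficient of $e_\alpha$ in $\pi x$ is $(\pi T_\alpha^*x)(0)=\tau\Delta_*T_\alpha^*x$. Thus $\pi=(I\otimes\tau)K$, and $K$ is one-to-one with range in $\cN\otimes\cD_*$.
\end{proof}

\section{$J$-regular factorizations and joint invariant subspaces}

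In this section, we parametrize the joint invariant subspaces for an arbitrary ideal $J$. We then give a condition on $T$ under which every regular factorization occurs in the parametrization.

The first lemma expresses, in a form suited to our needs, the familiar link between regular factorizations and orthogonal decompositions of de Branges--Rovnyak spaces.

\begin{lemma}\label{split}
Let $A$ be a contraction with $I-AA^*=KK^*$, where $K$ is a one-to-one operator defined on $\cH$.
\begin{enumerate}
\item[(i)] If $A=A_2A_1$ is regular, there is a unique decomposition $\cH=\cH_1\oplus\cH_2$ such that
\begin{equation}\label{assoc}
I-A_2A_2^*=KP_{\cH_2}K^* .
\end{equation}
For $j=1,2$, we have $\cH_j=\{0\}$ if and only if $A_j$ is a coisometry.
\item[(ii)] Let $A=A_2A_1$ with $A_1,A_2$ bounded, and let $\cH=\cH_1\oplus\cH_2$. Suppose that a bounded operator $L$ defined on $\cH_1$ satisfies
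$$
I-A_1A_1^*=LL^*\quad\text{and}\quad A_2L=K|_{\cH_1}.
$$
Then $A_1$ and $A_2$ are contractions, the factorization is regular, and \eqref{assoc} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we have
\begin{equation}\label{sum}
KK^*=(I-A_2A_2^*)+A_2(I-A_1A_1^*)A_2^* .
\end{equation}

(i) Since $K^*$ has dense range, \eqref{sum} shows that
$$
\Omega K^*f:=\Delta_{A_2^*}f\oplus\Delta_{A_1^*}A_2^*f
$$
defines an isometry of $\cH$ into $\overline{\ran}\,\Delta_{A_2^*}\oplus\overline{\ran}\,\Delta_{A_1^*}$. It is onto by the duality theorem. Take for $\cH_2$ and $\cH_1$ the preimages of the first and second summand. Uniqueness follows from the injectivity of $K$.

(ii) The last term in \eqref{sum} equals $KP_{\cH_1}K^*$. This gives \eqref{assoc}, so both factors are contractions. As $K$ and $L$ are one-to-one, the maps $\Delta_{A_2^*}f\mapsto P_{\cH_2}K^*f$ and $\Delta_{A_1^*}x\mapsto L^*x$ extend to unitary operators onto $\cH_2$ and $\cH_1$. Their direct sum sends $\Delta_{A_2^*}f\oplus\Delta_{A_1^*}A_2^*f$ to $K^*f$, and these vectors are dense in $\cH$. Hence $A^*=A_1^*A_2^*$ is regular, and so is $A=A_2A_1$.
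\end{proof}

\begin{lemma}\label{equiv}
Two $J$-analytic operators $\theta,\theta'$ with the same target space satisfy $\theta\theta^*=\theta'\theta'^*$ if and only if $\theta'=\theta(I\otimes U)$ and $\theta=\theta'(I\otimes U^*)$ for a partial isometry $U$.
\end{lemma}

\begin{proof}
Put $\sigma e:=\theta(\nu\otimes e)$, and define $\sigma'$ similarly. By \eqref{defect},
\begin{equation}\label{positive}
\theta\theta^*-\sum_iB_i\theta\theta^*B_i^*=\sigma\sigma^*\ge0 .
\end{equation}
If $\theta\theta^*=\theta'\theta'^*$, then $\sigma\sigma^*=\sigma'\sigma'^*$. The polar decompositions give $U$ with $\sigma'=\sigma U$ and $\sigma=\sigma'U^*$, and the required identities follow because $\nu$ is cyclic. Conversely, those identities give $\theta'\theta'^*\le\theta\theta^*\le\theta'\theta'^*$.
\end{proof}

Let $T$ be a $J$-constrained c.n.c. row contraction. By a {\it factorization} $\Theta_{J,T}=\theta_2\theta_1$ we always mean one into contractive $J$-analytic operators
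$$
\theta_1:\cN\otimes\cD\to\cN\otimes\cF,\qquad \theta_2:\cN\otimes\cF\to\cN\otimes\cD_* .
$$
Two factorizations are {\it equivalent} if their left factors are related as in Lemma \ref{equiv}. A factorization is {\it trivial} if one of its factors is a coisometry; by the same lemma, such a factor is constant. In view of \eqref{KK} and Lemma \ref{split}, every regular factorization has an {\it associated decomposition} $\cH=\cH_1\oplus\cH_2$.

For a contractive $J$-analytic operator $\theta$, let ${\bf H}(\theta):=\ran(I-\theta\theta^*)^{1/2}$ be its de Branges--Rovnyak space. We say that a regular factorization is {\it $J$-regular} if
$$
B_i^*{\bf H}(\theta_2)\subset{\bf H}(\theta_2),\qquad i=1,\ldots,n .
$$
For general Drury--Arveson multipliers such invariance can fail, as shown by Ball, Bolotnikov, and Fang \cite{BBF}.

\begin{theorem}\label{main}
Let $T$ be a $J$-constrained c.n.c. row contraction on $\cH$. The map which sends a factorization $\Theta_{J,T}=\theta_2\theta_1$ to the associated subspace $\cH_1$ is a bijection from the equivalence classes of $J$-regular factorizations onto the joint invariant subspaces of $T_1,\ldots,T_n$. It has the following properties.
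\begin{enumerate}
\item[(i)] For every regular factorization,
$$
K\cH_1=\theta_2{\bf H}(\theta_1)\quad\text{and}\quad K\cH_2={\bf H}(\theta_2),
$$
and $\cH_1$ is invariant if and only if the factorization is $J$-regular.
\item[(ii)] If $\cH_1$ and $\cH_1'$ correspond to $J$-regular factorizations $\theta_2\theta_1$ and $\theta_2'\theta_1'$, then $\cH_1\subset\cH_1'$ if and only if $\theta_2=\theta_2'\psi$ for a contractive $J$-analytic operator $\psi$.
\item[(iii)] The subspace $\cH_1$ is non-trivial if and only if the factorization is non-trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Part I.} Consider a regular factorization. By \eqref{assoc} and \eqref{sum},
$$
KP_{\cH_2}K^*=I-\theta_2\theta_2^*,\qquad KP_{\cH_1}K^*=\theta_2(I-\theta_1\theta_1^*)\theta_2^* .
$$
Operators $X,Y$ with $XX^*=YY^*$ have the same range, which gives the formulas in (i). Since $KT_i^*=B_i^*K$ and $K$ is one-to-one, $\cH_2$ is invariant under $T_i^*$ exactly when $K\cH_2$ is invariant under $B_i^*$. This proves (i). By \eqref{assoc}, two regular factorizations have the same associated decomposition if and only if they are equivalent. Assertion (iii) is part of Lemma \ref{split}.

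{\bf Part II.} We show that every invariant subspace $\cH_1$ occurs. The first step is the Wold decomposition argument of \cite[Theorem 3.2]{Po-inv}. The space $\cG:=\cH_1\oplus\ran\iota$ is the orthogonal complement of $\cH\ominus\cH_1$ in $\cK$, so it is invariant under $V$. Its Wold decomposition \cite{Po-iso} has the form $\cG=\ran\iota_1\oplus\cR_1$. Here $\iota_1:F^2\otimes\cF\to\cK$ is an isometry intertwining $S_i$ with $V_i$, both summands reduce $V|_\cG$, and
$$
\cR_1=\bigcap_k\bigoplus_{|\alpha|=k}V_\alpha\cG\subset\cR .
$$
Thus $\Theta_1:=\iota_1^*\iota$ and $\Theta_2:=\iota_*^*\iota_1$ are contractive and multi-analytic. Since $\iota_*^*$ vanishes on $\cR_1$,
\begin{equation}\label{iota}
\iota_*^*\iota_1\iota_1^*=\iota_*^*P_\cG .
\end{equation}
Put $K_1:=\iota_1^*|_{\cH_1}$. From \eqref{geometry} and \eqref{iota} we obtain
$$
\Theta_2\Theta_1=\Theta_T,\qquad \Theta_2K_1=K|_{\cH_1},\qquad
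I-\Theta_1\Theta_1^*=\iota_1^*(P_\cG-\iota\iota^*)\iota_1=K_1K_1^* .
$$
Let $\theta_j$ be the compression of $\Theta_j$, and let $L:=P_\cN K_1$. By \eqref{compress},
$$
\theta_2\theta_1=\Theta_{J,T},\qquad \theta_2L=K|_{\cH_1},\qquad I-\theta_1\theta_1^*=LL^* .
$$
By Lemma \ref{split}(ii), this factorization is regular and its associated subspace is $\cH_1$. It is $J$-regular by (i).

{\bf Part III.} If $\theta_2=\theta_2'\psi$ with $\|\psi\|\le1$, then $\theta_2\theta_2^*\le\theta_2'\theta_2'^*$, and \eqref{assoc} gives $\cH_1\subset\cH_1'$. Conversely, let $\cH_1\subset\cH_1'$. By Lemma \ref{equiv}, we may assume that both factorizations are those of Part II. Then $\ran\iota_1\subset\cG'$, so $\Psi:=\iota_1'^*\iota_1$ is contractive and multi-analytic. Relation \eqref{iota} for $\cG'$ gives $\Theta_2=\Theta_2'\Psi$, and compression yields (ii).
\end{proof}

In the parametrization, the c.n.c. hypothesis cannot be omitted: if $T$ is a coisometry, then $\cD_*=\{0\}$ and all left factors vanish.

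We now look for cases in which $J$-regularity follows from regularity. Consider the following condition, for $e\in\cD_*$ and $h\in\cH^{(n)}$:
\begin{equation}\tag{QE}
\nu\otimes e+\sum_iB_iKh_i=0\quad\Longrightarrow\quad \Delta_*e+Th=0 .
\end{equation}
When $J$ is the commutator ideal, taking orthogonal complements turns (QE) into the quasi-extremity condition of Martin and Ramanantoanina \cite{MR}, which they used in connection with the uniqueness of Gleason solutions.

\begin{proposition}\label{QE}
If a $J$-constrained c.n.c. row contraction $T$ satisfies {\rm (QE)}, then every regular factorization of $\Theta_{J,T}$ is $J$-regular. This is the case when $T$ is pure, and also when $J=\{0\}$.
\end{proposition}

\begin{proof}
Define $G:\cD_*\oplus\cH^{(n)}\to\cN\otimes\cD_*$ and an isometry $U:\cH\to\cD_*\oplus\cH^{(n)}$ by
$$
G(e\oplus h):=\nu\otimes e+\sum_iB_iKh_i,\qquad Ux:=\Delta_*x\oplus T^*x .
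$$
The definition of $K$ gives $K=GU$. Condition (QE) says that $\ker G\subset\ker U^*$, that is, $\ran U\subset\overline{\ran}\,G^*$.

Given a regular factorization, put $X:=\big(I\oplus(I\otimes P_{\cH_2})\big)-UP_{\cH_2}U^*$. By \eqref{defect}, \eqref{assoc}, and \eqref{positive},
$$
GXG^*=\theta_2\theta_2^*-\sum_iB_i\theta_2\theta_2^*B_i^*\ge0 .
$$
So the quadratic form of $X$ is nonnegative on $\overline{\ran}\,G^*$. Consequently,
$$
0\le U^*XU=\Delta_*^2+\Phi(P_{\cH_2})-P_{\cH_2}=P_{\cH_1}-\Phi(P_{\cH_1}).
$$
Compressing to $\cH_2$, we get $P_{\cH_2}T_iP_{\cH_1}=0$ for all $i$. By Theorem \ref{main}(i), the factorization is $J$-regular.

If $T$ is pure, then $K^*K=I$ and so $K^*G=U^*$, which implies (QE). If $J=\{0\}$, then $G$ is one-to-one.
\end{proof}

In particular, for $J=\{0\}$ Theorem \ref{main} gives back Popescu's correspondence.

\section{Ideals for which regularity implies invariance}

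In this section, we find a condition on $J$ which guarantees (QE) for all $J$-constrained c.n.c. row contractions, and we show that it is necessary when $J$ is homogeneous. Define
$$
\cL_J:=\cM_J\ominus\bigoplus_iS_i\cM_J,\qquad
\cZ_J:=\bigvee_{\alpha\in\FF_n^+}R_\alpha^*\cL_J,\qquad
\cY_J:=\cZ_J\ominus\cL_J .
$$
Thus $\cY_J$ measures how far the wandering subspace $\cL_J$ is from being invariant under $R_1^*,\ldots,R_n^*$. The space
\begin{equation}\label{NL}
\cN\oplus\cL_J=\Big(\bigoplus_iS_i\cM_J\Big)^\perp=\{x\in F^2:\ S_i^*x\in\cN\text{ for all } i\}
\end{equation}
is invariant under each $R_j^*$, so it contains $\cZ_J$. It follows that
$$
\cY_J=\cZ_J\cap\cN=P_\cN\cZ_J ,
$$
and that $\cY_J$ is invariant under each $R_j^*$.

The next lemma approximates the operator $Q$ by means of Poisson kernels whose coefficients tend to zero. It combines the parallel sum of positive operators \cite{AT} with the Poisson kernels of pure superharmonic operators from \cite{Po-sim}.

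\begin{lemma}\label{approx}
Let $T$ be a c.n.c. row contraction. There are contractions $K_t:\cH\to F^2\otimes\cH$, $t\ge1$, such that $K_tT_i^*=S_i^*K_t$ and, strongly as $t\to\infty$,
$$
K_t^*K_t\to Q\quad\text{and}\quad (P\otimes I)K_t\to0
$$
for every finite rank projection $P$ on $F^2$.
\end{lemma}

\begin{proof}
The operator $D:=I-Q=K^*K$ is one-to-one. Moreover, $\Phi(Q)=Q$, $\Phi(D)\le D$, and $\Phi^k(D)\to0$ strongly. Put $Q_t:=tDQ(Q+tD)^{-1}$. The spectral theorem shows that $0\le Q_t\le Q$ and $Q_t\le tD$. Because $\ker D=\{0\}$, it also shows that $Q_t\to Q$ strongly. Completing the square gives
$$
\langle Q_tx,x\rangle=\min_{a+b=x}\big(\langle Qa,a\rangle+t\langle Db,b\rangle\big).
$$
If $x=a+b$, apply this formula to each $T_i^*x=T_i^*a+T_i^*b$ and sum over $i$. We get
$$
\langle\Phi(Q_t)x,x\rangle\le\langle\Phi(Q)a,a\rangle+t\langle\Phi(D)b,b\rangle\le\langle Qa,a\rangle+t\langle Db,b\rangle .
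$$
Hence $\Phi(Q_t)\le Q_t$. Define
$$
C_t:=(Q_t-\Phi(Q_t))^{1/2},\qquad K_tx:=\sum_\alpha e_\alpha\otimes C_tT_\alpha^*x .
$$
Since $\Phi^k(Q_t)\le t\Phi^k(D)\to0$, a telescoping sum gives $K_t^*K_t=Q_t$. The intertwining relation is clear. Finally, $C_t^2\to Q-\Phi(Q)=0$ strongly, so each coefficient of $K_tx$ tends to zero in norm. As $\|K_t\|\le1$, the last assertion follows by approximating a basis of $\ran P$ with polynomials.
\end{proof}

\begin{theorem}\label{suff}
If $\dim\cY_J<\infty$, then every $J$-constrained c.n.c. row contraction $T$ satisfies {\rm (QE)}. Consequently, the joint invariant subspaces of $T$ are in bijection with the equivalence classes of all regular factorizations of $\Theta_{J,T}$.
\end{theorem}

\begin{proof}
Suppose that $\nu\otimes e+\sum B_iKh_i=0$, and put $F:=1\otimes e+\sum S_iKh_i$. Then $P_\cN F=0$, so $F\in\cL_J\otimes\cD_*$ by \eqref{NL}. In particular,
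$$
0=K^*F=\Delta_*e+\sum_iT_i(I-Q)h_i .
$$
It remains to prove that $\sum T_iQh_i=0$.

Let $K_t$ be as in Lemma \ref{approx}, and set $F_t:=\sum S_iK_th_i$. We claim that
\begin{equation}\label{claim}
F_t\in(\cZ_J+\CC1)\otimes\cH .
\end{equation}
The space $(\cZ_J+\CC1)^\perp$ is invariant under $R_1,\ldots,R_n$. By the noncommutative Beurling theorem \cite{Po-char,DP}, it is an orthogonal sum of ranges of isometries $\varphi\in F_n^\infty$. Fix one of them. Its range is orthogonal to $1$, so the operators $\varphi_i:=S_i^*\varphi$ commute with all $R_j$ and belong to $F_n^\infty$. Its range is also orthogonal to $\cL_J$. Hence, by \eqref{calculus},
$$
0=\varphi^*F=\sum_i\varphi_i^*Kh_i=K\sum_i\varphi_i(T)^*h_i .
$$
As $K$ is one-to-one, $\sum\varphi_i(T)^*h_i=0$. Applying \eqref{calculus} to $K_t$, we get $\varphi^*F_t=K_t\sum\varphi_i(T)^*h_i=0$. This proves \eqref{claim}.

Let $P$ be the projection onto the finite dimensional space $\cY_J+\CC\nu$. By \eqref{claim}, $P_\cN F_t$ lies in the range of $P\otimes I$. By \eqref{calculus}, $K_t\cH\subset\cN\otimes\cH$. Therefore, for $x\in\cH$,
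$$
\Big\langle\sum_iT_iK_t^*K_th_i,x\Big\rangle=\langle F_t,K_tx\rangle=\langle P_\cN F_t,(P\otimes I)K_tx\rangle .
$$
Since $\|F_t\|\le\|h\|$, the right side tends to zero. The left side tends to $\langle\sum T_iQh_i,x\rangle$. This proves (QE), and the last statement follows from Theorem \ref{main} and Proposition \ref{QE}.
\end{proof}

Assume now that $J$ is {\it homogeneous}, that is, generated by homogeneous polynomials. Then $\nu=1$ and $\cN=\bigoplus_k\cN_k$, where $\cN_k\subset H_n^{\otimes k}$ and
$$
\cN_{k+1}\subset(H_n\otimes\cN_k)\cap(\cN_k\otimes H_n).
$$
These spaces form the subproduct system of $J$, in the terminology of Shalit and Solel \cite{SS}. Let $P_k$ be the projection of $H_n^{\otimes k}$ onto $\cN_k$. For every polynomial $p$, the vector $P_\cN p$ is again a polynomial, and $(P_\cN p)(B)=p(B)$.

The following lemma is our source of regular factorizations whose associated subspace need not be invariant.

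\begin{lemma}\label{reflect}
Let $J$ be homogeneous and let $T$ be a $J$-constrained c.n.c. row contraction. Suppose that the non-zero vectors $\xi\in\cH^{(n)}$ and $y\in\cH$ satisfy
\begin{equation}\label{xy}
\sum_iB_iK\xi_i=0\quad\text{and}\quad T_jy=\frac{2\langle y,\xi_j\rangle}{\|\xi\|^2}\,T\xi,\quad j=1,\ldots,n .
\end{equation}
Then $\Theta_{J,T}$ has a regular factorization with associated subspace $\cH_1=\CC y$.
\end{lemma}

\begin{proof}
We may assume that $\|y\|=1$. Write $\theta:=\Theta_{J,T}$ and
$$
u^j:=(I-2\|\xi\|^{-2}\xi\xi^*)(e_j\otimes y),\qquad j=1,\ldots,n .
$$
These vectors are orthonormal, since a reflection is unitary. By the second condition in \eqref{xy}, they belong to $\ker T\subset\cD$. The first condition and \eqref{symbol} give
\begin{equation}\label{uj}
\theta(1\otimes u^j)=B_jKy .
\end{equation}
Let $\cD':=\cD\ominus\spn\{u^1,\ldots,u^n\}$ and $\cF:=\cD'\oplus\CC$, so that $\cN\otimes\cF=(\cN\otimes\cD')\oplus\cN$. For $f\in\cN\otimes\cD'$ and $x,x_j\in\cN$, define
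\begin{align*}
\theta_1\Big(f+\sum_jx_j\otimes u^j\Big)&:=f\oplus\sum_jW_jx_j,\\
\theta_2(f\oplus x)&:=\theta f+\langle x,1\rangle Ky+\theta\Big(\sum_jW_j^*x\otimes u^j\Big).
\end{align*}
Both operators are bounded, and $\theta_1$ is $J$-analytic.

If $p\in\cN_k$ and $k\ge1$, then $p=\sum p_j\otimes e_j$, where $p_j=W_j^*p=p_j(B)1$. By \eqref{uj},
$$
\theta_2(0\oplus p)=\sum_jp_j(B)B_jKy=p(B)Ky .
$$
The equality $\theta_2(0\oplus p)=p(B)Ky$ also holds for $k=0$. Thus $\theta_2(0\oplus q(B)1)=q(B)Ky$ for every polynomial $q$, which shows that $\theta_2$ is $J$-analytic. It also shows that $\theta_2\theta_1(1\otimes u^j)=B_jKy=\theta(1\otimes u^j)$. Hence $\theta=\theta_2\theta_1$.

Finally, define $L$ on $\CC y$ by $Ly:=0\oplus1$. Then $I-\theta_1\theta_1^*=LL^*$ by \eqref{defect}, and $\theta_2Ly=Ky$. Lemma \ref{split}(ii) completes the proof.
\end{proof}

We can now classify the homogeneous ideals for which regularity alone describes the invariant subspaces.

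\begin{theorem}\label{class}
For a homogeneous ideal $J$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $J$-constrained c.n.c. row contraction $T$, the subspace $\cH_1$ associated with each regular factorization of $\Theta_{J,T}$ is invariant under $T_1,\ldots,T_n$.
\item[(ii)] Every $J$-constrained c.n.c. row contraction satisfies {\rm (QE)}.
\item[(iii)] $\dim\cY_J<\infty$.
\item[(iv)] $(I_{H_n}\otimes P_k)(P_k\otimes I_{H_n})=P_{k+1}$ for all sufficiently large $k$.
\end{enumerate}
If they fail, there is a counterexample to {\rm (i)} with $\dim\cH_1=1$.
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) have been proved. Note that $\cL_J$, $\cZ_J$, and $\cY_J$ are graded subspaces of $F^2$.

{\bf Part I.} We show that (iii) and (iv) are equivalent. Let $\cY'$ be the smallest closed subspace which contains all $P_\cN R_j^*\cL_J$ and is invariant under all $R_j^*$. Clearly $\cY'\subset\cY_J$. Since $R_j^*\cL_J\subset\cN\oplus\cL_J$, the space $\cY'\oplus\cL_J$ is invariant under all $R_j^*$, so it contains $\cZ_J$. Thus $\cY'=\cY_J$.

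The operators $R_j^*$ lower degrees. Hence (iii) holds exactly when, for all large $k$, the part of $\cL_J$ of degree $k+1$ is annihilated by every $P_\cN R_j^*$, that is, is orthogonal to $\cN_k\otimes H_n$. By \eqref{NL}, the projection onto that part is $I\otimes P_k-P_{k+1}$. Since $P_{k+1}(P_k\otimes I)=P_{k+1}$, this orthogonality is the identity in (iv).

{\bf Part II.} Assume that $\dim\cY_J=\infty$. We construct a row contraction for which (i) will fail.

Choose homogeneous unit vectors $x_m\in\cY_J$ whose degrees tend to infinity. After passing to a subsequence, we may assume that $\langle S_\alpha^*x_m,S_\beta^*x_m\rangle$ converges for all words $\alpha,\beta$. Let $\cG$ be a Hilbert space spanned by vectors $g_\alpha$ whose inner products $\langle g_\alpha,g_\beta\rangle$ are these limits, and let $g$ be the unit vector indexed by the empty word. Then $g_\alpha\perp g_\beta$ if $|\alpha|\ne|\beta|$. Since the degrees tend to infinity,
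$$
\sum_i\langle g_{\alpha i},g_{\beta i}\rangle=\langle g_\alpha,g_\beta\rangle .
$$
So $A_i^*g_\alpha:=g_{\alpha i}$ defines bounded operators with $\sum A_iA_i^*=I$. For every polynomial $p$,
\begin{equation}\label{limit}
\|p(A)^*g\|=\lim_{m\to\infty}\|p(S)^*x_m\| .
\end{equation}

Let $(a_s)_{s\ge1}$ and $(b_s)_{s\ge1}$ be orthonormal bases of $\cN$ and $\cL_J$ consisting of homogeneous vectors. Let $\cE=\cE_0\oplus\cE_1$, where $\cE_0$ and $\cE_1$ have orthonormal bases $(\varepsilon_s)$ and $(\varepsilon_s')$. In the space $(F^2\otimes\cE)\oplus\cG$, put $Z_i:=S_i\oplus A_i$ and
$$
v:=\Big(\sum_s2^{-s}a_s\otimes\varepsilon_s\Big)\oplus g,\qquad
w:=\Big(\sum_s2^{-s}b_s\otimes\varepsilon_s'\Big)\oplus g .
$$
By homogeneity, the vectors $Z_\alpha^*v,Z_\alpha^*w$ are orthogonal to $Z_\beta^*v,Z_\beta^*w$ whenever $|\alpha|\ne|\beta|$. The same is true of their first coordinates. Define
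$$
\cH^0:=\CC v,\qquad \cH^k:=\spn\{Z_\alpha^*v,\,Z_\alpha^*w:\ |\alpha|=k\}\quad(k\ge1),
$$
and $\cH:=\bigoplus_{k\ge0}\cH^k$. Then $Z_i^*\cH^k\subset\cH^{k+1}$, and $\cH\subset(\cN\otimes\cE)\oplus\cG$ by \eqref{NL}.

We claim that the first coordinate map $\pi$ is one-to-one on $\cH$. The spaces $\pi\cH^k$ are mutually orthogonal and $\pi v\ne0$, so it is enough to consider a vector $x=p(Z)^*v+q(Z)^*w$ in $\cH^k$, $k\ge1$. If $\pi x=0$, then $p(S)^*$ vanishes on $\cN$ and $q(S)^*$ vanishes on $\cL_J$. Since $q(S)^*$ commutes with each $R_\alpha^*$, it vanishes on $\cZ_J$. Hence both operators annihilate every $x_m$, and \eqref{limit} gives $p(A)^*g=q(A)^*g=0$. Thus $x=0$.

By Lemma \ref{graph}, the formula $T_i^*:=Z_i^*|_\cH$ defines a $J$-constrained c.n.c. row contraction, and we may identify $K$ with $\pi$.

{\bf Part III.} We find vectors satisfying \eqref{xy} such that $\CC y$ is not invariant. If $p\in H_n\ominus\cN_1$, then $p(B)=0$ and $p(T)=0$. Thus the rows $B$ and $T$ are unchanged when multiplied on the right by $P_1\otimes I$. Set
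$$
\xi:=(P_1\otimes I)\sum_ie_i\otimes Z_i^*w,\qquad d:=T^*v,\qquad \eta:=v/\|v\|^2 .
$$
Both $\xi$ and $d$ belong to $\cN_1\otimes\cH^1$. Since $\cL_J\perp1$, we have $\sum Z_iZ_i^*w=w$. The first coordinate of $w$ is orthogonal to $\cN\otimes\cE$, and $\langle w,v\rangle=1$. Therefore
$$
\sum_iB_iK\xi_i=0\quad\text{and}\quad T\xi=P_\cH w=\eta\ne0 .
$$
For $y\in\cH^1$, the vector $T_jy$ lies in $\cH^0$, so $T_jy=\langle y,d_j\rangle\eta$. Put $c:=2/\|\xi\|^2$. For such $y$, the second condition in \eqref{xy} says that $y$ is orthogonal to all the vectors $d_j-c\xi_j$.

The span of $d_1,\ldots,d_n$ has dimension $\dim\cN_1$. Indeed, if $0\ne p\in\cN_1$, then $p(S)^*$ does not vanish on $\cN$, and so $p(T)^*v\ne0$. The span of the vectors $d_j-c\xi_j$ has dimension at most $\dim\cN_1$. If the first span were contained in the second, they would be equal, and each $\xi_j$ would be a linear combination of $d_1,\ldots,d_n$. But $\pi\xi_j\in F^2\otimes\cE_1$ and $\pi d_i\in F^2\otimes\cE_0$. This would force $\xi=0$, contrary to $T\xi\ne0$.

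Consequently, there is $y\in\cH^1$ which is orthogonal to every $d_j-c\xi_j$ but not to some $d_i$. Lemma \ref{reflect} provides a regular factorization with $\cH_1=\CC y$. This subspace is not invariant, because $T_iy$ is a non-zero vector in $\cH^0$. Thus (i) fails, and the proof is complete.
\end{proof}

\begin{corollary}\label{comm}
Let $J$ be a homogeneous ideal.
\begin{enumerate}
\item[(a)] Suppose that $J$ contains all the commutators $S_iS_j-S_jS_i$. The conditions of Theorem \ref{class} hold if and only if there are orthonormal vectors $u_1,\ldots,u_r\in H_n$, $0\le r\le n$, such that
$$
\cN_k=\spn\{u_1^{\otimes k},\ldots,u_r^{\otimes k}\}\quad\text{for all large } k .
$$
In particular, they fail for the commutator ideal whenever $n\ge2$.
\item[(b)] Suppose that $J$ is generated by monomials. The conditions hold if and only if finitely many monomials generate $J$.
\end{enumerate}
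\end{corollary}

\begin{proof}
(a) If $\cN_k$ has the stated form and $k\ge2$, then $(I\otimes P_k)(u_j^{\otimes k}\otimes a)=\langle a,u_j\rangle u_j^{\otimes(k+1)}$ for $a\in H_n$. This gives (iv).

Conversely, assume (iv), and let $k\ge2$ be large. Here $\cN$ consists of symmetric tensors and $W_j=B_j$. Evaluate (iv) at $x\otimes e_j$, where $x\in\cN_k$, and apply $S_i^*$. This gives $B_jB_i^*=B_i^*B_j$ on $\cN_k$, and likewise on $\cN_{k+1}$. Hence the operators $C_{ij}:=B_i^*B_j|_{\cN_k}$ satisfy
$$
C_{ij}^*=C_{ji},\qquad \sum_iC_{ii}=I,\qquad C_{ij}C_{lm}=B_i^*B_l^*B_jB_m|_{\cN_k} .
$$
The last expression is symmetric in $i,l$ and in $j,m$. So the $C_{ij}$ are commuting normal operators, and $\cN_k$ has an orthonormal basis of joint eigenvectors.

For such an eigenvector $x$, the eigenvalues $c_{ij}=\langle B_jx,B_ix\rangle$ form a positive matrix of trace one with $c_{ij}c_{lm}=c_{im}c_{lj}$. Thus $c_{ij}=\lambda_i\bar\lambda_j$ for a unit vector $u=\sum\lambda_ie_i$, and
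$$
\|u(S)^*x\|^2=\sum_{i,j}\bar\lambda_i\lambda_jc_{ij}=1 .
$$
Therefore $x\in u\otimes H_n^{\otimes(k-1)}$. By symmetry, $x$ is a multiple of $u^{\otimes k}$. So $\cN_k$ has the stated form, with an orthonormal family $u_1,\ldots,u_r$ which may depend on $k$.

If $u$ is a unit vector with $u^{\otimes(k+1)}\in\cN_{k+1}$, then $u^{\otimes k}\in\cN_k$. Hence $\sum_j|\langle u,u_j\rangle|^{2k}=1$, and $u$ is a multiple of some $u_j$. The finite set of lines $\CC u_j$ therefore decreases with $k$, and it is eventually constant.

(b) Call a word $\alpha$ allowed if $e_\alpha\in\cN$. The left side of (iv) is the projection onto the span of the words of length $k+1$ whose two subwords of length $k$ are allowed. Thus (iv) says that there are only finitely many minimal forbidden words.
\end{proof}

Homogeneity is needed in the implication (i)$\Rightarrow$(iii). Take $n=1$ and $J=uH^\infty$, where $u$ is inner and is not a finite Blaschke product. Then $\cY_J=H^2\ominus uH^2$ is infinite dimensional. However, every $J$-constrained c.n.c. contraction is of class $C_0$, hence pure \cite{SzF-book}, and Proposition \ref{QE} applies.

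\section{Regular factorizations without joint invariant subspaces}

The row contractions constructed in Theorem \ref{class} use an infinite dimensional coefficient space. In this section, we give a commuting example with defect of rank one. We then use it to show that the existence criterion of \cite[Theorem 3.7]{Po-inv} can also fail under constraints.

Let $J_c\subset F_2^\infty$ be the commutator ideal. We identify $\cN_{J_c}$ with the Drury--Arveson space $H^2_2$, on which $B_i$ is multiplication by $z_i$. The monomials are orthogonal, with $\|z_1^k\|^2=1$ and $\|z_1^kz_2\|^2=1/(k+1)$. The functions of $z_1$ alone form a copy of the Hardy space $H^2$.

\begin{theorem}\label{rankone}
There is a commuting c.n.c. row contraction $T=[T_1,T_2]$ with $\dim\cD_*=1$ such that $\Theta_{J_c,T}$ has a regular factorization whose associated subspace $\cH_1$ is one-dimensional and not invariant.
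\end{theorem}

\begin{proof}
Fix a closed proper arc $\Gamma$ of the unit circle, of positive length. We use normalized Lebesgue measure, denote the variable by $\zeta$, and extend functions in $L^2(\Gamma)$ by zero. The boundary uniqueness theorem for $H^2$ gives the following fact.
\begin{enumerate}
\item[(U)] If $\varphi\in L^2(\Gamma)$ and $\hat\varphi(k)=0$ for all $k\ge0$, or for all $k\le0$, then $\varphi=0$.
\end{enumerate}

There is a non-zero smooth function $g$, supported in $\Gamma$, such that
\begin{equation}\label{balance}
\sum_{k\ge0}(k+1)(k+2)|\hat g(k)|^2=\|g\|^2 .
\end{equation}
Indeed, take any non-zero smooth $\chi$ supported in $\Gamma$. For large $m$, the left side of \eqref{balance} is larger than the right side at $\zeta^m\chi$, and smaller at $\zeta^{-m}\chi$. These two functions are linearly independent, so the segment joining them contains a non-zero solution.

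For smooth $\varphi$, put $\beta_\varphi:=\sum_{k\ge0}(k+1)\hat\varphi(k)z_1^k\in H^2$. Direct computation gives
\begin{equation}\label{beta}
B_1^*(z_2\beta_\varphi)=z_2\beta_{\bar\zeta\varphi},\qquad
B_2^*(z_2\beta_\varphi)=\sum_{k\ge0}\hat\varphi(k)z_1^k .
\end{equation}
On $H_2^2\oplus L^2(\Gamma)$, let $Z_1:=B_1\oplus M_\zeta$ and $Z_2:=B_2\oplus0$, where $M_\zeta$ is multiplication by $\zeta$. Let $\cH$ be the closure of the set of vectors
\begin{equation}\label{H}
(a+z_2\beta_\varphi)\oplus\varphi,\qquad a\in H^2,\quad \varphi\in\spn\{\bar\zeta^kg:\ k\ge0\}.
\end{equation}
By \eqref{beta}, $\cH$ is invariant under $Z_1^*$ and $Z_2^*$. Every $f\oplus\varphi\in\cH$ satisfies $\langle f,z_1^kz_2\rangle=\hat\varphi(k)$ for $k\ge0$. By (U), the first coordinate map is one-to-one. Lemma \ref{graph} shows that $T_i^*:=Z_i^*|_\cH$ defines a commuting c.n.c. row contraction with $\dim\cD_*=1$ and $K(f\oplus\varphi)=f$. Note that $T_iP_\cH=P_\cH Z_i$.

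Consider the following vectors of $\cH$:
$$
\xi_1:=z_2\beta_g\oplus g,\qquad \xi_2:=(-z_1\beta_g)\oplus0,\qquad y:=P_\cH(0\oplus g).
$$
Clearly $B_1K\xi_1+B_2K\xi_2=0$. By \eqref{balance}, $\|\xi\|^2=2\|g\|^2$. Also $\langle y,\xi_1\rangle=\|g\|^2$ and $\langle y,\xi_2\rangle=0$; in particular, $y\ne0$. Finally,
$$
T_1y=P_\cH(0\oplus\zeta g)=T\xi\quad\text{and}\quad T_2y=0 .
$$
Thus \eqref{xy} holds, and Lemma \ref{reflect} gives a regular factorization with $\cH_1=\CC y$.

If $T_1y=\lambda y$, then $0\oplus(\zeta-\lambda)g$ is orthogonal to $\cH$. Hence $\int\zeta^k(\zeta-\lambda)|g|^2=0$ for all $k\ge0$. By (U), $g=0$, a contradiction. So $\CC y$ is not invariant.
\end{proof}

\begin{theorem}\label{transitive}
Let $J\subset F_3^\infty$ be the WOT-closed two-sided ideal generated by $S_1S_2-S_2S_1$. There is a $J$-constrained c.n.c. row contraction $T'=[T_1,T_2,T_3]$, with $I-T'T'^*$ of rank one, such that
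\begin{enumerate}
\item[(i)] $\Theta_{J,T'}$ has a non-trivial regular factorization;
\item[(ii)] the only closed subspaces invariant under $T_1,T_2,T_3$ are $\{0\}$ and $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the preceding proof. The first step is to find a vector $v\perp y$ which is cyclic for $T_1^*,T_2^*$.

By \eqref{beta}, $T_1^{*k}T_2^*\xi_1=P_{H^2}(\bar\zeta^kg)\oplus0$. If $a\in H^2$ and $a\oplus0$ is orthogonal to all these vectors, then $\int\zeta^ka\bar g=0$ for $k\ge0$. By (U), $a\bar g=0$, and therefore $a=0$. So these vectors span a dense subspace of $H^2\oplus\{0\}$. In view of \eqref{H}, $\xi_1$ is cyclic for $T_1^*,T_2^*$.

The function
$$
E(t):=\langle\exp(tT_1^*)\xi_1,y\rangle=\int\exp(t\bar\zeta)|g|^2
$$
is entire and of exponential type. If it had no zeros, Hadamard's theorem would give $E'=\lambda E$ for some $\lambda\in\CC$. Then $\int\bar\zeta^k(\bar\zeta-\lambda)|g|^2=0$ for all $k\ge0$, contradicting (U). Choose $t$ with $E(t)=0$, and let $v$ be a multiple of $\exp(tT_1^*)\xi_1$ of norm $1/2$. Then $v\perp y$. Since $\exp(tT_1^*)$ is invertible and commutes with $T_1^*$ and $T_2^*$, the vector $v$ is cyclic for these operators.

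Let $\omega:=1\oplus0\in\cH$, so that $I-T_1T_1^*-T_2T_2^*=\omega\omega^*$. Define $T_3:=\omega v^*$. Then $I-T'T'^*=\frac34\omega\omega^*$, and the Poisson kernels of $T$ and $T'$ are
$$
Kx=\sum_{\gamma\in\FF_2^+}\langle x,T_\gamma\omega\rangle e_\gamma,\qquad
K'x=\frac{\sqrt3}{2}\sum_{\alpha\in\FF_3^+}\langle x,T_\alpha\omega\rangle e_\alpha .
$$
A word containing the letter $3$ has a unique form $\gamma3\delta$ with $\gamma\in\FF_2^+$, and $T_{\gamma3\delta}\,\omega=\langle T_\delta\omega,v\rangle T_\gamma\omega$. Comparing coefficients, we find that
$$
K'x=Kx\otimes w,\quad\text{where}\quad
w:=\frac{\sqrt3}{2}\Big(1+\sum_{\delta\in\FF_3^+}\langle v,T_\delta\omega\rangle e_{3\delta}\Big).
$$
Since $K\omega=1$, we have $w=K'\omega\in F^2(H_3)$. The vectors $e_\gamma\otimes w$, $\gamma\in\FF_2^+$, are orthogonal and have the same norm. Hence $f\mapsto f\otimes w$ is a non-zero multiple of an isometry from $F^2(H_2)$ into $F^2(H_3)$. It intertwines $S_1$ and $S_2$, and it maps $\cM_{J_c}$ into $\cM_J$.

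It follows that $K'$ is one-to-one, so $T'$ is c.n.c. It is $J$-constrained because $T_1T_2=T_2T_1$. Since $S_1K\xi_1+S_2K\xi_2\in\cM_{J_c}$, we also have $S_1K'\xi_1+S_2K'\xi_2\in\cM_J$. Moreover, $T_3y=0$. Therefore $(\xi_1,\xi_2,0)$ and $y$ satisfy \eqref{xy} for $T'$ and $J$. Lemma \ref{reflect} gives a regular factorization of $\Theta_{J,T'}$ with $\cH_1=\CC y$. By Lemma \ref{split}, it is non-trivial. This proves (i).

Let $\cM\ne\{0\}$ be a closed subspace invariant under $T_1,T_2,T_3$. Then $\cM^\perp$ is a proper subspace invariant under $T_1^*$ and $T_2^*$, so it does not contain $v$. Hence $T_3\cM=\CC\omega$, and $\omega\in\cM$. Since $K$ is one-to-one, $\omega$ is cyclic for $T_1,T_2$. Thus $\cM=\cH$, which proves (ii).
\end{proof}

\end{document}
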